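# Gluing minimal bubbles on Willmore tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Willmore tori of fixed energy and conformal class which blow Enneper bubbles and converge to a branched torus with non-zero Bryant quartic. The limit of a minimal bubbling is therefore not always the inversion of a minimal surface. We then prove a general gluing theorem: every true branched Willmore torus whose branch points have multiplicity $2m+1$ and second residue $m$ is a smooth limit of Willmore immersions, with one minimal bubble on each branch point. Together with an obstruction of N. Marque, this determines exactly which tori with non-zero quartic carry Enneper bubbles.

## 1 Introduction

Let $\Phi$ be an immersion of a closed oriented surface into $\mathbb R^3$, with Gauss map $\vec n$, second fundamental form $A$ and mean curvature $H$. In a conformal chart $z=x+iy$ we write $e^u=|\Phi_x|$, $\Omega=2\langle\Phi_{zz},\vec n\rangle$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The Willmore energy and the total curvature are
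$$W(\Phi)=\int H^2\,d\mathrm{vol},\qquad E(\Phi)=\int|A|^2\,d\mathrm{vol}=4W(\Phi)-2\int K\,d\mathrm{vol}.$$
Willmore immersions are the critical points of $W$. They satisfy
$$\Delta H+2|\Omega|^2e^{-2u}H=0, \tag{1.1}$$
which T. Rivière [14] wrote as a conservation law:
$$d*T=0,\qquad T:=\vec n\,dH-H(d\vec n+H\,d\Phi).$$
R. Bryant [6] showed that the quartic differential
$$\mathcal Q=\Big(\Omega\,(H_{zz}+2u_zH_z)-\Omega_zH_z+\tfrac14H^2\Omega^2\Big)dz^4 \tag{1.2}$$
is holomorphic and Möbius invariant. It vanishes identically exactly when $\Phi$ is a Möbius transform of a minimal surface of $\mathbb R^3$.

Consider a sequence of Willmore immersions with bounded energy and bounded conformal class. Y. Bernard and T. Rivière [3] proved that, up to extraction and Möbius transformations, it converges away from finitely many points to a branched Willmore immersion. The missing curvature is carried by bubbles. The bubbling at a point is *simple* if there is only one bubble there, and *minimal* if this bubble is a minimal surface. P. Laurain and T. Rivière [11] excluded bubbling below $12\pi$. N. Marque [12] then gave the first example of bubbling, with spheres of energy $16\pi$ blowing an Enneper surface.

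Two invariants are attached to a branch point. The *first residue* is, up to a constant factor, the period of $*T$ around it. A branched Willmore immersion, always assumed to have finite total curvature, is *true* if all its first residues vanish. The *second residue* $\alpha$ is defined by the following consequence of the expansion in [2].

**Theorem 1.1** (Bernard–Rivière). *Let $z=0$ be a branch point of multiplicity $\theta+1$ of a true branched Willmore immersion. Then $\Phi_z=z^\theta(\vec A+o(1))$ with $\vec A\neq0$, and $\nabla\vec n=O(|z|^{-1})$. Either $H$ is bounded, and we set $\alpha=0$, or there are an integer $1\le\alpha\le\theta$ and $C\in\mathbb C\setminus\{0\}$ with $H=\Re(C\bar z^{-\alpha})+o(|z|^{-\alpha})$.*

Limits of Willmore immersions are true. The main result of [12] is a further obstruction.

**Theorem 1.2** (Marque). *If a sequence as above blows a simple minimal bubble on a point of multiplicity $\theta+1$, then the limit satisfies $\alpha\le\theta-1$ at this point.*

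Two questions are left open by this theorem.

The first is whether there are more obstructions. It is suggested in [12] that the analysis of $\mathcal Q$ by A. Michelat and T. Rivière [13] could be pushed one order further, forcing the limit to be the inversion of a minimal surface. This would be a step toward compactness below $16\pi$.

The second is whether a bubble can actually be glued on a given closed surface. This is an open question in the survey of T. Lan, D. Martino and T. Rivière [10]. To our knowledge, bubbling with bounded conformal class has only been exhibited among surfaces with $\mathcal Q=0$.

We address both questions in genus one. Our first result shows that the suggested rigidity fails.

**Theorem 1.3.** *There are a lattice $\Gamma$ and a real-analytic family of conformal maps $\Phi_t:\mathbb C/\Gamma\to\mathbb R^3$, defined for $|t|$ small, such that:*

1. *$\Phi_t$ is a Willmore immersion for $t\ne0$, and $W(\Phi_t)=W(\Phi_0)$;*
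2. *$\Phi_0$ has at least one branch point, and all its branch points have multiplicity three;*
3. *as $t\to0^+$, a simple Enneper bubble is blown on each branch point;*
4. *$\mathcal Q=-4\,dz^4$ for every $t$. In particular $\Phi_0$ is not the inversion of a minimal surface of $\mathbb R^3$.*

Our second result is a gluing theorem. It requires no non-degeneracy, symmetry or balancing assumption.

**Theorem 1.4.** *Let $\Phi:\mathbb C/\Gamma\to\mathbb R^3$ be a true branched conformal Willmore immersion. Assume that each branch point $p$ has odd multiplicity $2m_p+1$ and second residue $m_p$. Then there are conformal Willmore immersions $\Phi_t:\mathbb C/\Gamma\to\mathbb R^3$, for $t>0$ small, such that*
$$W(\Phi_t)=W(\Phi),\qquad \Phi_t\to\Phi\ \text{ in }C^\infty(\mathbb C/\Gamma)\ \text{ as }t\to0.$$
*On each branch point they blow a simple minimal bubble of total curvature $8\pi m_p$. This bubble is an Enneper surface when $m_p=1$.*

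Multiplicity three is the case relevant to the $16\pi$ problem, since multiplicity five requires $W\ge20\pi$ by the Li–Yau inequality. In this case we obtain a converse to Theorem 1.2.

**Corollary 1.5.** *Let $\Phi$ be a branched Willmore torus with $\mathcal Q\not\equiv0$, all of whose branch points have multiplicity three. Then $\Phi$ is a limit of Willmore immersions with bounded conformal class, blowing a simple minimal bubble on each branch point, if and only if $\Phi$ is true and all its second residues equal $1$.*

Theorem 1.3 shows that such tori exist. We do not estimate their energy, so we do not decide whether Willmore tori are compact below $16\pi$. Theorem 1.4 shows that compactness fails at the energy of any one of these branched tori, even within a fixed conformal class.

Both proofs use the spinor form of the Weierstrass representation, due to B. Konopelchenko [9] and I. Taimanov [15]. In this form a minimal bubble appears when the spinor passes through a zero.

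The surfaces of Theorem 1.3 belong to the class introduced by M. Babich and A. Bobenko [1], made of hyperbolic minimal surfaces joined along the sphere at infinity. We build them from Baker–Akhiezer functions, in the quaternionic manner of [4]. The new point is that the isospectral family runs through the singular point of the theta divisor, where it bubbles.

Theorem 1.4 uses flows that preserve $W$, and therefore preserve its critical points. Such flows come from the modified Novikov–Veselov hierarchy [15], and their squared-eigenfunction form goes back to P. Grinevich and M. Schmidt [8]. Enneper surfaces are also known to produce singular solutions of this hierarchy [16]. We show that the hypothesis on the second residue makes one of these flows remove the zeros of the spinor. The auxiliary spinor in Lemma 5.1 is the Bäcklund transform of [7]; see also [5].

Section 2 sets up the spinors. Section 3 proves Theorem 1.3, up to a period problem solved in the appendix. Section 4 builds the flow, and Section 5 proves Theorem 1.4 and its corollary.

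## 2 Setting in spinor variables

### 2.1 The Weierstrass representation

We identify $\mathbb R^3$ with the imaginary quaternions. A quaternionic function $\psi=\psi_1+k\psi_2$, with $\psi_1,\psi_2$ complex, is also written $(\psi_1,\psi_2)$. We set $\psi^*=\psi k=(-\bar\psi_2,\bar\psi_1)$. For a real function $U$ let
$$D_U\psi=(\bar\partial\psi_1-U\psi_2,\ \partial\psi_2+U\psi_1).$$
The equation $D_U\psi=0$ is equivalent to
$$k\psi_x+j\psi_y=2U\psi, \tag{2.1}$$
so its solutions form a right $\mathbb H$-module. For two solutions, the form
$$\langle\psi,\chi\rangle=\psi_1\chi_1\,dz-\psi_2\chi_2\,d\bar z$$
is closed. The formula
$$d\Phi=\bar\psi\,j\,dz\,\psi=j\langle\psi,\psi\rangle-i\langle\psi,\psi^*\rangle \tag{2.2}$$
then defines a conformal map, immersed where $\psi\neq0$, with
$$e^u=|\psi|^2,\qquad 2U=H|\psi|^2,\qquad W=4\int U^2.$$
Moreover $\Omega$ is a constant multiple of $\psi_1\partial\bar\psi_2-\bar\psi_2\partial\psi_1$.

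Conversely, every conformal immersion is locally of this form, with $\psi$ unique up to sign [9, 15]. On a torus, $\psi$ is periodic up to signs. Multiplying $\psi$ on the right by a non-zero constant composes $\Phi$ with a rotation and a dilation.

### 2.2 Bubbles and zeros of the spinor

**Lemma 2.1.** *Let $\Phi_t$ be conformal maps of a disc with spinors $\psi_t$, where $t\mapsto\psi_t$ is $C^1$ with values in $C^\infty$. Assume that*
$$\psi_0=(z^m,0)+O(|z|^{m+1}),\qquad \dot\psi_0(0)=(c_1,c_2),\quad c_2\neq0 .$$
*Then $|\psi_t|\ge C^{-1}(|z|^m+|t|)$ for $z$ and $t$ small. As $t\to0^+$,*
$$t^{-2-1/m}\big(\Phi_t(t^{1/m}\,\cdot)-\Phi_t(0)\big)\longrightarrow B\quad\text{in }C^\infty_{\rm loc}(\mathbb C),$$
*where $B$ is a minimal immersion with $E(B)=8\pi m$. If $m=1$, it is an Enneper surface.*

*Proof.* We have $\psi_t=(z^m+c_1t,\ c_2t)+o(|z|^m+|t|)$, which gives the lower bound. The rescaled spinors $t^{-1}\psi_t(t^{1/m}\cdot)$ converge smoothly on compact sets to $(z^m+c_1,c_2)$. This spinor has no zero and solves $D_0\psi=0$. It defines a minimal immersion whose Gauss map $(z^m+c_1)/\bar c_2$ has degree $m$. ∎

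Suppose that immersed tori $\Phi_t$ converge smoothly to a branched torus $\Phi_0$, that Lemma 2.1 applies at each branch point, and that $W(\Phi_t)\to W(\Phi_0)$. The Gauss–Bonnet formula gives $\int K=0$ for $\Phi_t$ and $\int K=4\pi\sum m_p$ for $\Phi_0$. Hence
$$\lim_{t\to0}E(\Phi_t)=E(\Phi_0)+\sum_p8\pi m_p. \tag{2.3}$$
The bubbles of Lemma 2.1 thus carry all the missing curvature, and the bubbling is simple.

## 3 Proof of Theorem 1.3

Let $p$ be a monic real cubic polynomial, let $x_*\in\mathbb R$ satisfy $p(x_*)>0$, and let $\varepsilon>0$. We consider the compact hyperelliptic curve
$$\mathcal C:\quad Y^2=p(x),\qquad x=x_*+\varepsilon(\lambda-\lambda^{-1}),$$
assumed to be smooth of genus three. It carries the involutions
$$\sigma(\lambda,Y)=(\lambda,-Y),\qquad\rho(\lambda,Y)=(-1/\bar\lambda,\bar Y).$$
Let $o$ and $o'$ be the Weierstrass points over $\lambda=\infty$ and $\lambda=0$, and put $y=\varepsilon^{-3/2}Y$. Near $o$ define $\zeta$ by $\zeta^2=\lambda$ and $y\sim\zeta^3$. Near $o'$ put $\zeta'=\overline{\zeta\circ\rho}$, so that $\lambda=-\zeta'^{-2}$ and $y\sim\zeta'^3$. Finally let $P_\pm$ be the two points over $\lambda=1$, with $y(P_+)>0$.

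The parameters are chosen by the following proposition, proved in the appendix.

**Proposition 3.1.** *For suitable $p$, $x_*$ and $\varepsilon$, there are differentials $\Theta_1,\Theta_2$ on $\mathcal C$, holomorphic away from $o$ and $o'$, such that:*

- *$\sigma^*\Theta_l=-\Theta_l$ and $\rho^*\Theta_l=\overline{\Theta_l}$;*
- *their principal parts at $o$ are $2\sqrt\varepsilon\,d\zeta$ and $2i\sqrt\varepsilon\,d\zeta$;*
- *the periods of $\Theta_l$, and its integrals from $P_-$ to $P_+$, lie in $i\beta_l\mathbb Z$ for some $\beta_l>0$.*

**Step 1: A family of maps.**
For $(z,t)\in\mathbb C\times\mathbb R$, let $V_{z,t}$ be the space of holomorphic functions $\Psi$ on $\mathcal C\setminus\{o,o'\}$ such that
$$\Psi=e^{z\zeta+it\zeta^3}\big(\ell\,\zeta^3+O(\zeta^2)\big)\ \text{ at }o,\qquad \Psi=e^{\bar z\zeta'-it\zeta'^3}\big(-\ell'\,\zeta'+O(1)\big)\ \text{ at }o',$$
for some constants $\ell,\ell'$. This is the space of sections of a line bundle of degree four.

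The antilinear map $\Psi^*=\lambda\,\overline{\Psi\circ\rho}$ preserves $V_{z,t}$ and has square $-1$. It sends $(\ell,\ell')$ to $(-\bar\ell',\bar\ell)$. Every subspace invariant under it has even dimension.

By the Riemann–Roch theorem, $V_{z,t}$ has dimension $2$ or $3$, hence $2$. These spaces therefore form a real-analytic vector bundle over $\mathbb C\times\mathbb R$. The fibre $V_{0,0}$ is spanned by $1$ and $\lambda$.

For $\Psi\in V_{z,t}\setminus\{0\}$ set
$$a_\pm(\Psi)=\Psi(P_\pm)+k\Psi^*(P_\pm).$$
These two quaternions do not both vanish. Indeed, the functions vanishing at the four points over $\lambda=\pm1$ form an invariant subspace. They are sections of a bundle of degree zero, so this subspace is trivial.

Changing $\Psi$ multiplies $a_+$ and $a_-$ on the left by the same quaternion. We thus obtain a real-analytic map
$$\Phi:\mathbb C\times\mathbb R\to\mathbb H\cup\{\infty\},\qquad\Phi=a_+^{-1}a_-\,k .$$

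**Step 2: Periodicity.**
Fix a Weierstrass point $w_0\neq o,o'$ and let
$$\mathcal E_l=\exp\Big(\frac{4\pi}{\beta_l}\int_{w_0}\Theta_l\Big).$$
By Proposition 3.1 this function is single valued. Since $\Theta_l$ is odd, $\mathcal E_l$ equals $1$ at $P_\pm$ and at every Weierstrass point other than $o,o'$. It follows that $\overline{\mathcal E_l\circ\rho}=\mathcal E_l$.

Multiplication by $\mathcal E_l$ maps $V_{z,t}$ onto $V_{z+\gamma_l,t}$, where $\gamma_1=8\pi\sqrt\varepsilon/\beta_1$ and $\gamma_2=8\pi i\sqrt\varepsilon/\beta_2$. It leaves $a_\pm$ unchanged. Hence $\Phi(\cdot,t)$ is periodic under $\Gamma=\gamma_1\mathbb Z+\gamma_2\mathbb Z$.

**Step 3: The differential equations.**
The kernel of $(\ell,\ell')$ is an invariant subspace, so it is either trivial or all of $V_{z,t}$. Let $S$ be the closed set of points $(z,t)$ where it is all of $V_{z,t}$.

Outside $S$, let $\Psi_1$ be the function with $(\ell,\ell')=(1,0)$, and let $\Psi_2=\Psi_1^*$. Denote by $m_0$ the constant term in the expansion of $\Psi_1$ at $o'$. The coefficient of $\zeta^2$ in the expansion of $\Psi_2$ at $o$ is then $\bar m_0$.

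The function
$$\delta=\Psi_1\,(\Psi_2\circ\sigma)-\Psi_2\,(\Psi_1\circ\sigma)$$
is meromorphic and odd. Its only possible poles are $o$ and $o'$, with leading terms $2\bar m_0\zeta^5$ and $2m_0\zeta'$. It is therefore a multiple of $\lambda y$, whose leading terms are $\zeta^5$ and $-\zeta'$. Thus
$$m_0=-i\kappa\ \text{ with }\kappa\text{ real},\qquad\delta=2i\kappa\lambda y. \tag{3.1}$$

The functions $\bar\partial\Psi_1$ and $i\kappa\,\partial\Psi_1-\lambda\Psi_2$ belong to $V_{z,t}$. Reading off $\ell$ and $\ell'$ shows that the first equals $i\kappa\Psi_2$ and that the second is a multiple of $\Psi_1$.

The function $\kappa$ does not vanish on any open set. Otherwise $\bar\partial\Psi_1=0$ there, which is incompatible with the factor $e^{\bar z\zeta'}$ at $o'$.

We now work where $\kappa\ne0$. Applying $*$, and computing the remaining coefficient from the determinant (3.1), we obtain at $\lambda=1$
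$$\partial\begin{pmatrix}\Psi_1\\\Psi_2\end{pmatrix}=\begin{pmatrix}\kappa_z/\kappa&-i/\kappa\\ i\kappa&0\end{pmatrix}\begin{pmatrix}\Psi_1\\\Psi_2\end{pmatrix},\qquad
\bar\partial\begin{pmatrix}\Psi_1\\\Psi_2\end{pmatrix}=\begin{pmatrix}0&i\kappa\\ i/\kappa&\kappa_{\bar z}/\kappa\end{pmatrix}\begin{pmatrix}\Psi_1\\\Psi_2\end{pmatrix}. \tag{3.2}$$

Take $a_\pm=a_\pm(\Psi_1)$. Let $F$ be the $2\times2$ complex matrix with columns $a_+$ and $a_-$, and let $F^\dagger$ be its adjoint. By (3.1),
$$a_+^{-1}a_-=\frac{(F^\dagger F)_{12}}{|a_+|^2}+jh,\qquad h=\frac{2\kappa\,y(P_+)}{|a_+|^2}. \tag{3.3}$$
So $\Phi$ takes its values in $\mathbb R^3\cup\{\infty\}$.

In quaternionic notation, (3.2) reads
$$da_\pm=\vartheta\,a_\pm+\kappa^{-1}k\,d\bar z\,a_\pm\,i,$$
with the same quaternionic one-form $\vartheta$ for both signs. Differentiating $\Phi$ and using (3.3) gives
$$d\Phi=\frac{2h}{\kappa}\,a_+^{-1}k\,d\bar z\,a_+=4y(P_+)\,|a_+|^{-4}\,\bar a_+\,k\,d\bar z\,a_+ .$$
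For a general $\Psi$ one has $a_+(\Psi)=(\ell-k\bar\ell')\,a_+(\Psi_1)$. The last formula therefore becomes $d\Phi=\bar\psi\,j\,dz\,\psi$, with
$$\psi=2\sqrt{y(P_+)}\;e^{-i\pi/4}\,(\ell+k\ell')\,k\;\overline{a_+(\Psi)}^{\,-1}. \tag{3.4}$$
We will see in Step 5 that $S$ has empty interior. By continuity, (3.4) then holds wherever $a_+(\Psi)\neq0$. Where $a_+(\Psi)=0$, we exchange $P_+$ and $P_-$, which composes $\Phi$ with an inversion. Thus $\Phi(\cdot,t)$ is a conformal immersion outside $S$.

**Step 4: The Willmore equation.**
Represent $\mathbb H^3$ by the positive Hermitian matrices of determinant one, with the Lorentzian form $-\det$. By (3.3), where $\kappa\neq0$ the map $\Phi$ is, up to a reflection, the half-space picture of
$$f=G^\dagger G,\qquad G=F/\sqrt{\det F}.$$
Its unit normal is $\nu=G^\dagger\operatorname{diag}(1,-1)G$. From (3.2) we compute
$$f_z=G^\dagger\begin{pmatrix}0&-2i/\kappa\\0&0\end{pmatrix}G,\qquad f_{z\bar z}=\frac{2}{\kappa^2}f,\qquad\nu_z=-\kappa^2f_{\bar z}.$$
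Hence $f$ is a conformal minimal immersion into $\mathbb H^3$, and $\Phi$ is Willmore.

The conformal Gauss map of a minimal surface of $\mathbb H^3$ is its normal $\nu$, so $\mathcal Q=\langle\nu_{zz},\nu_{zz}\rangle\,dz^4$. Since $\nu_{zz}=-2f-(\kappa^2)_zf_{\bar z}$, we find $\mathcal Q=-4\,dz^4$. The Willmore equation and this identity extend by continuity to the complement of $S$.

**Step 5: The branch points.**
The origin belongs to $S$. Choose an analytic local section $\Psi$ with $\Psi=\lambda$ at $(z,t)=(0,0)$, and differentiate its two expansions there.

The functions $\partial\Psi$ and $\bar\partial\Psi$ lie in $V_{0,0}$, so they have no term in $\zeta^3$ or $\zeta'$. This gives
$$\partial\ell=-1,\qquad\partial\ell'=\bar\partial\ell=\bar\partial\ell'=0 .$$
The function $\partial_t\Psi$ equals $i\zeta^5+O(\zeta^3)$ at $o$ and $(i-\partial_t\ell')\zeta'+O(1)$ at $o'$. Its odd part must be $i\lambda y$, and so $\partial_t\ell'=2i$. For some constant $c$ we thus have
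$$\ell=-z+ct+O(|z|^2+t^2),\qquad\ell'=2it+O(|z|^2+t^2).$$
In particular the origin is isolated in $S$. At the origin $a_+(\Psi)=1-k\neq0$. By (3.4), the spinor satisfies the hypotheses of Lemma 2.1 with $m=1$, after right multiplication by a constant.

Let $(z_0,t_0)$ be any other point of $S$. Then $V_{z_0,t_0}$ is a two-dimensional space of sections of a bundle of degree two, which must be the hyperelliptic bundle. So $V_{z_0,t_0}=\mathcal E\,V_{0,0}$, where $\mathcal E$ has no zero and carries the corresponding exponential factors at $o$ and $o'$.

We can normalize $\mathcal E$ so that $\overline{\mathcal E\circ\rho}=\mathcal E$. Multiplication by $\mathcal E$ changes $a_\pm$ into $a_\pm\mathcal E(P_\pm)$. Hence $\Phi(\cdot+z_0,\cdot+t_0)$ differs from $\Phi$ by a similarity. The set $S$ is therefore discrete, and all its points have the same local model.

**Step 6: Conclusion.**
The set $S$ is discrete and $\Gamma$-invariant. Thus $\Phi(\cdot,t)$ is an immersion for small $t\ne0$, while $\Phi(\cdot,0)$ has finitely many branch points, all of multiplicity three. We define $\Phi_t$ by composing with an inversion centred outside the image of $\Phi(\cdot,0)$.

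Near a branch point, $|U_t||\psi_t|=|D_0\psi_t|=O(|z|+|t|)$. By Lemma 2.1, $U_t$ is bounded there, and the inversion only adds a bounded term to $|U_t|$. Dominated convergence gives $W(\Phi_t)\to W(\Phi_0)$.

Since $W$ is constant along a path of critical points, $W(\Phi_t)=W(\Phi_0)$. Lemma 2.1 and (2.3) show that one Enneper bubble is blown on each branch point. ∎

## 4 A flow preserving the energy

The conformal class must now be allowed to vary. We fix the torus $\mathbb R^2/\mathbb Z^2$ and use the coordinate $z=x+\tau y$. We also fix the signs with which spinors are periodic, and a large integer $s$.

A triple $(\tau,U,\psi)\in\mathbb C\times H^s\times H^{s+1}$, with $U$ real and periodic, is called *closed* if $D_U\psi=0$ and the forms $\langle\psi,\psi\rangle$ and $\langle\psi,\psi^*\rangle$ are exact. A closed triple defines a conformal map of the torus through (2.2). Its energy is $4\int U^2$, the integral being taken for the area form of $|dz|^2$.

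### 4.1 Floquet solutions

Fix $(\tau_0,U_0)$ with $U_0$ smooth. The eigenvalues of $\partial$ on $(2\mathbb Z)^2$-periodic functions form a lattice. We let $\xi\in\mathbb C$ tend to infinity while staying at a fixed positive distance from this lattice. Fourier series give
$$\|(\partial\pm\xi)^{-1}f\|_{H^r}\le C|\xi|^{-1}\|f\|_{H^{r+1}}. \tag{4.1}$$
Suppose that $f=O(|z-p|^m)$ and $m+4\le s$. Iterating the identity $(\partial+\xi)^{-1}=\xi^{-1}-\xi^{-1}(\partial+\xi)^{-1}\partial$ yields
$$\big((\partial\pm\xi)^{-1}f\big)(p)=(-1)^m\frac{\partial^mf(p)}{(\pm\xi)^{m+1}}+O\big(|\xi|^{-m-2}\|f\|_{H^s}\big). \tag{4.2}$$

**Lemma 4.1.** *For each large $\xi$, there are $\eta\in\mathbb C$ and periodic functions $a,b,a',b'\in H^{s+1}$, depending smoothly on $(\tau,U)$ near $(\tau_0,U_0)$, such that*
$$\begin{aligned}(\bar\partial+\eta)a&=Ub,&(\partial+\xi)b&=-Ua,\\(\bar\partial-\eta)a'&=Ub',&(\partial-\xi)b'&=-Ua'.\end{aligned} \tag{4.3}$$
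*At $(\tau_0,U_0)$, both $a$ and $a'$ equal $1+O(|\xi|^{-1})$ in $H^s$.*

*Proof.* Let $\mathcal Ka=-U(\partial+\xi)^{-1}(Ua)$, and denote mean values by $[\,\cdot\,]$. By (4.1), $\mathcal K$ maps $H^s$ to $H^{s-1}$ with norm $O(|\xi|^{-1})$. So the map
$$a\mapsto1+\bar\partial^{-1}\big(\mathcal Ka-[\mathcal Ka]\,a\big)$$
is a contraction of $\{[a]=1,\ \|a-1\|_{H^s}\le1\}$.

Its fixed point depends smoothly on $(\tau,U)$. It solves the first line of (4.3), with $\eta=[\mathcal Ka]$ and $b=-(\partial+\xi)^{-1}(Ua)$. The equations give one more derivative.

Replacing $\xi$ by $-\xi$ gives $(a',b',\eta')$. Then
$$\bar\partial(aa')+\partial(bb')=-(\eta+\eta')aa'.$$
Since $[aa']\neq0$, integration gives $\eta'=-\eta$. ∎

### 4.2 The flow

Define
$$G\psi=(\partial-\xi)^{-1}(a'\psi_1),\qquad G'\psi=(\partial+\xi)^{-1}(a\psi_1),$$
$$\mathcal A\psi=(a,b)\,G\psi+(a',b')\,G'\psi,\qquad w=-(ab'+a'b).$$
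For $c\in\mathbb C$ put
$$Z_c\psi=c\,\mathcal A\psi-(c\,\mathcal A\psi^*)^*.$$
The operator $Z_c$ is complex linear and commutes with $*$. It therefore commutes with right multiplication by quaternions. We consider the system
$$\dot\tau=0,\qquad\dot U=2\Re(cw),\qquad\dot\psi=Z_c\psi. \tag{4.4}$$
This is a smooth ordinary differential equation in $\mathbb C\times H^s\times H^{s+1}$, so it has a smooth local flow.

**Proposition 4.2.** *The flow (4.4) preserves $\int U^2$ and sends closed triples to closed triples. If the initial triple is smooth, then $t\mapsto(U_t,\psi_t)$ is $C^1$ with values in $C^\infty$.*

*Proof.* **Step 1: The energy.** By (4.3), $Uw=-\bar\partial(aa')$. Hence $\int U\dot U=0$.

**Step 2: The Dirac equation.** Write $D_U\psi=(e_1,e_2)$ and $J\psi=(-\psi_2,\psi_1)$. From (4.3),
$$\begin{aligned}(\bar\partial-\eta)G\psi&=-b'\psi_2+R,&R&=(\partial-\xi)^{-1}(a'e_1+b'e_2),\\(\bar\partial+\eta)G'\psi&=-b\psi_2+R',&R'&=(\partial+\xi)^{-1}(ae_1+be_2).\end{aligned} \tag{4.5}$$
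Expanding $D_U(\mathcal A\psi)$ with (4.3) and (4.5) gives
$$D_U(\mathcal A\psi)+wJ\psi=(aR+a'R',\,0).$$
Both $D_U$ and $J$ commute with $*$. Consequently
$$\frac{d}{dt}D_U\psi=D_U(Z_c\psi)+2\Re(cw)J\psi$$
is a bounded real-linear function of $D_U\psi\in H^s$. By Gronwall's lemma, the equation $D_U\psi=0$ is preserved.

**Step 3: The periods.** Let $\psi$ and $\chi$ be two solutions, and put $\omega=\xi\,dz+\eta\,d\bar z$. By (4.5),
$$(d-\omega)G\chi=\langle(a',b'),\chi\rangle,\qquad(d+\omega)G'\ch\!i=\langle(a,b),\chi\rangle .$$
It follows that
$$\langle\mathcal A\psi,\chi\rangle+\langle\psi,\mathcal A\chi\rangle=d\big(G\psi\,G'\chi+G'\psi\,G\chi\big),$$
and the function in parentheses is periodic.

Since $\langle\psi^*,\chi^*\rangle=-\overline{\langle\psi,\chi\rangle}$, the form $\langle Z_c\psi,\chi\rangle+\langle\psi,Z_c\chi\rangle$ is exact as well. Taking $\chi=\psi$ and $\chi=\psi^*$ shows that the periods of (2.2) are constant.

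**Step 4: Regularity.** If $U_t$ is bounded in $H^r$, then (4.3) bounds $a,b,a',b'$ in $H^{r+1}$. So $\dot U_t$, and then $U_t$, are bounded in $H^{r+1}$. By induction these functions are bounded in every $H^r$. By interpolation they are continuous in $t$ with values in every $H^r$. The linear equation for $\psi_t$ gives the conclusion. ∎

## 5 Gluing on the branched surface

### 5.1 The spinor at a branch point

**Lemma 5.1.** *Let $\Phi$ be a true branched Willmore torus whose branch points have multiplicity $2m_p+1$ and second residue $\alpha_p\le m_p$. Then $\Phi$ is defined by a smooth closed triple. In a coordinate centred at a branch point $p$, with $m=m_p$,*
$$\psi=z^mq+O(|z|^{m+1}),\qquad U=O(|z|^m),\qquad T=O(|z|^{-m-1}),$$
*for some $q\in\mathbb H\setminus\{0\}$. If $\alpha_p=m$, then $\partial^mU(p)\neq0$.*

*Proof.* By Theorem 1.1, the frame of $\Phi$ makes $2m$ turns along a small circle around $p$. So $\psi$ is single valued on a punctured disc, and $|\psi|$ is comparable to $|z|^m$.

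We have $H=O(|z|^{-m})$ and $\nabla\vec n=O(|z|^{-1})$. Interior estimates for (1.1) give $\nabla H=O(|z|^{-m-1})$, and hence $T=O(|z|^{-m-1})$.

The first residue vanishes, so on the punctured disc there is a quaternionic function $g$ with
$$\Re g=H,\qquad dg=dH-*T,\qquad g=O(|z|^{-m}).$$
As quaternions, $\Phi_x\vec n=-\Phi_y$ and $\Phi_y\vec n=\Phi_x$. The tangential part of $T$ is given by a symmetric tracefree tensor, so it does not contribute to $\Phi_xT_x+\Phi_yT_y$. Hence
$$\Phi_xT_x+\Phi_yT_y=\Phi_xH_y-\Phi_yH_x,\qquad\text{that is,}\qquad\Phi_xg_y-\Phi_yg_x=0 .$$
By (2.2), this says that $k\psi g_x+j\psi g_y=0$. Thus $\varphi=\psi g$ also solves (2.1), and
$$D_U\psi=0,\qquad D_U\varphi=0,\qquad2U=\Re(\bar\psi\varphi).$$
The three unknowns are bounded. A cut-off argument shows that this first-order system holds weakly across $p$, and elliptic bootstrapping makes them smooth.

The lowest Taylor term of $\psi$ has degree $m$ and solves $D_0\psi=0$, so it equals $z^mq$. If $\alpha_p=m$, Theorem 1.1 gives $2U=|q|^2\Re(Cz^m)+o(|z|^m)$ with $C\ne0$. ∎

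The next lemma says that $\Phi$ remains critical among variations which open its branch points.

**Lemma 5.2.** *Let $\Phi$ be as in Lemma 5.1. Along any smooth curve of closed triples through the triple of $\Phi$, the energy is stationary at $\Phi$.*

*Proof.* Let $v$ be the variation of the associated maps. Remove discs of radius $r$ around the branch points. Outside these discs $\Phi$ is a Willmore immersion, so the variation of the energy there reduces to the boundary term
$$-\sum_p\int_{|z-p|=r}\Big(H\,\langle\vec n,\partial_rv\rangle-\langle v,T(\partial_r)\rangle\Big)\,dl .$$
Differentiating (2.2) gives $\nabla v=O(|\psi|)=O(r^m)$, and hence $v-v(p)=O(r^{m+1})$.

The constant $v(p)$ contributes nothing, because the first residue vanishes. By Lemma 5.1 the rest of the integrand is bounded, so the boundary term is $O(r)$. The variation of $4\int U^2$ on the discs is $O(r^2)$. We conclude by letting $r\to0$. ∎

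### 5.2 Proof of Theorem 1.4

Let $(\tau_0,U_0,\psi_0)$ be the triple given by Lemma 5.1.

**Step 1: Choice of the flow.**
Fix a branch point $p$ and let $\psi=\psi_0q^{-1}$, so that $\psi=(z^m,0)+O(|z|^{m+1})$. By (4.3),
$$b=-(\partial+\xi)^{-1}(U_0a),\qquad b'=-(\partial-\xi)^{-1}(U_0a').$$
The functions $U_0a$, $U_0a'$, $a\psi_1$ and $a'\psi_1$ all vanish to order $m$ at $p$. Applying (4.2) to each of them gives
$$(\mathcal A\psi)_2(p)=(b\,G\psi+b'\,G'\psi)(p)=2(-1)^m\,\frac{\partial^mU_0(p)\;\partial^m\psi_1(p)}{\xi^{2m+2}}+O(|\xi|^{-2m-3}).$$
The hypothesis $\alpha_p=m$ is used here: by Lemma 5.1, the leading coefficient is not zero.

We fix $\xi$ so large that $(\mathcal A\psi)_2(p)\neq0$ at every branch point. For each $p$, the real-linear map
$$c\longmapsto(Z_c\psi)_2(p)=c\,(\mathcal A\psi)_2(p)-\bar c\,\overline{(\mathcal A\psi^*)_1(p)}$$
is then non-zero. We choose $c$ outside the finitely many kernels.

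**Step 2: Removal of the branch points.**
Let $(\tau_0,U_t,\psi_t)$ be the solution of (4.4). By Proposition 4.2, it defines conformal maps $\Phi_t$ with energy $W(\Phi)$. After a translation they converge smoothly to $\Phi$.

Since $Z_c$ commutes with right multiplication by $q^{-1}$, Step 1 shows that Lemma 2.1 applies at every branch point. Hence $\Phi_t$ is an immersion for small $t\neq0$. By (2.3), it blows exactly one bubble on each branch point, and this bubble is minimal with total curvature $8\pi m_p$.

**Step 3: The Willmore equation.**
Fix a small $t\ne0$ and consider any smooth variation of the immersion $\Phi_t$. Uniformization of tori depends smoothly on parameters. After reparametrization, the variation is therefore given by a smooth curve of closed triples through $(\tau_0,U_t,\psi_t)$.

Apply the flow (4.4) for time $-t$. By Proposition 4.2 we obtain a smooth curve of closed triples through $(\tau_0,U_0,\psi_0)$, with the same energies. By Lemma 5.2 the energy is stationary along it. Thus $\Phi_t$ is a critical point of $W$. ∎

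### 5.3 Proof of Corollary 1.5

The conditions are sufficient by Theorem 1.4.

Conversely, suppose that $\Phi$ is such a limit. It is true, and Theorem 1.2 gives $\alpha_p\le1$ at each branch point. The quartics of the approximating tori are holomorphic, hence constant. So $\mathcal Q=q_0\,dz^4$, with $q_0\neq0$ by assumption.

Suppose that $\alpha_p=0$ for some $p$. By Lemma 5.1 we may assume $\psi=(z,0)+O(|z|^2)$. Then $\Omega$ is smooth and $O(|z|^2)$, while $u_z=O(|z|^{-1})$ and $|\Omega|e^{-u}$ is bounded.

The bounded function $H$ solves (1.1), whose coefficient is bounded. It therefore lies in $W^{2,r}$ for every finite $r$, and $\nabla H$ is bounded. Formula (1.2) gives
$$|q_0|\le C\big(|z|^2|\nabla^2H|+|z|\big).$$
Averaging over small discs yields $q_0=0$, a contradiction. Hence $\alpha_p=1$. ∎

## Appendix: the period problem

We prove Proposition 3.1. Take
$$p(x)=x\big((x-s)^2+1\big),\qquad s\ge0,\qquad x_1=s+i .$$
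On $\mathcal C$, the function $Z=\varepsilon(\lambda+\lambda^{-1})$ satisfies
$$Z^2=(x-x_*)^2+4\varepsilon^2,\qquad Z\circ\rho=-\bar Z,\qquad dx/Z=d\lambda/\lambda .$$
We look for differentials of the form
$$\Theta_1=\frac{(x+c)\,dx}{Y},\qquad\Theta_2=\frac{i\,q(x)\,dx}{YZ},$$
with $c$ real and $q$ a monic real quadratic polynomial. They have the required poles and symmetries.

The first is pulled back from the elliptic curve $Y^2=p(x)$. The second is pulled back from the genus-two curve $(YZ)^2=p(x)Z^2$. It suffices to check the period conditions on these two quotients.

**Step 1: The differential $\Theta_1$.**
Put
$$I=\int_0^\infty\frac{dx}{\sqrt p},\qquad J=\int_0^\infty\Big(\frac{x}{\sqrt p}-\frac1{\sqrt x}\Big)dx,\qquad c=-\frac JI .$$
The period of $\Theta_1$ along the real oval is $2(J+cI)=0$. Since $\Theta_1$ is real, its periods are then imaginary and form a cyclic group.

We have $J<0$ at $s=0$. Substituting $x=sv$ shows that $J\to+\infty$ as $s\to\infty$. Let $s_0$ be the largest zero of $J$.

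For $s>s_0$ we have $c<0$. The function $x\mapsto\int_0^x\Theta_1$ then decreases, and afterwards increases to $+\infty$. We take $x_*=x_*(s)$ to be its unique positive zero. It is continuous in $s$ and tends to $0$ as $s\to s_0$. With this choice, the integrals of $\Theta_1$ from $P_-$ to $P_+$ lie in its period group on the elliptic curve. This settles $\Theta_1$ for every $\varepsilon$.

**Step 2: An auxiliary differential.**
The cycles over the segments $[0,x_1]$ and $[0,\bar x_1]$ generate the homology of the elliptic curve. In particular $\Im\int_0^{x_1}dx/Y\neq0$. So there is a unique real $c'$ for which
$$k_1:=\int_0^{x_1}\frac{(x+c')\,dx}Y$$
is real. The differential $(x+c')\,dx/Y$ has real periods. It is not exact, since a primitive would be a function of degree one on a torus. Hence $k_1\neq0$ and $c'\ne c$. By the definition of $x_*$,
$$k_*:=\int_0^{x_*}\frac{(x+c')\,dx}Y=(c'-c)\int_0^{x_*}\frac{dx}Y .$$
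This number is non-zero and tends to $0$ as $s\to s_0$. Meanwhile $x_*+c'$ tends to $c'(s_0)\neq0$.

We can thus fix an interval $[s_1,s_2]\subset(s_0,\infty)$ on which $x_*+c'$ does not vanish, and at whose endpoints $k_*/k_1$ takes different values.

**Step 3: The differential $\Theta_2$.**
Let $s\in[s_1,s_2]$ and let $\varepsilon$ be small, so that $\mathcal C$ is smooth. Take $Z>0$ on the real axis, and integrate $\omega=q\,dx/(YZ)$ along segments:
$$N_1=\int_0^{x_1}\omega,\qquad N_*=\int_0^{x_*}\omega,\qquad N_2=\int_{x_*}^{x_*+2i\varepsilon}\omega=i\int_0^{\pi/2}\frac qY(x_*+2i\varepsilon\sin\phi)\,d\phi .$$
The periods of $\omega$ are generated by $2N_1$, $2(N_*+N_2)$ and their conjugates. Its integral from $P_-$ to $P_+$ equals $\pm2N_*$ modulo periods, and $N_*$ is real.

We determine the two free coefficients of $q$ by the linear equations
$$\Im N_1=\Im N_2=0 .$$
These equations are smooth and even in $\varepsilon$. At $\varepsilon=0$, the second reads $q(x_*)=0$, and the first is then the equation defining $c'$. The system is therefore non-degenerate for small $\varepsilon$, and
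$$q=(x-x_*)(x+c')+O(\varepsilon^2).$$
Since $\int_0^{x_*}dx/(YZ)=O(|\ln\varepsilon|)$, we obtain, uniformly in $s$,
$$N_1\to-k_1,\qquad N_*\to-k_*,\qquad N_2=-2\varepsilon\,\frac{x_*+c'}{\sqrt{p(x_*)}}+O(\varepsilon^2).$$

For $\varepsilon_0$ small, the map $(s,\varepsilon)\mapsto(N_*/N_1,\ N_2/N_1)$ thus extends continuously to $[s_1,s_2]\times[0,\varepsilon_0]$. Its first component takes values in two disjoint intervals on the sides $s=s_1$ and $s=s_2$. Its second component vanishes on the side $\varepsilon=0$ and has a fixed strict sign on the side $\varepsilon=\varepsilon_0$.

By the Poincaré–Miranda theorem, the image contains an open rectangle. It therefore contains a rational point with non-zero second coordinate. For the corresponding $s$ and $\varepsilon>0$, the numbers $N_1$, $N_*$ and $N_2$ are commensurable. This proves Proposition 3.1. ∎
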